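# A short proof of the oracle bound for spectral likelihood-ratio clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou (2026) proved that likelihood-ratio updates computed from the degrees and $K$ eigenpairs of a sparse stochastic block model attain the oracle misclassification risk up to a constant. We give a much shorter proof of the full theorem. Beyond elementary linear algebra, it uses only the inequalities of Bernstein, Chernoff, Weyl and Maclaurin. It also shows that the algorithm's degree correction can be omitted.

## 1. Introduction

### The model and the algorithm

The vertices have labels $z\in[K]^n$, with communities $V_k$ of sizes $n_k$. The adjacency matrix $A$ is symmetric with zero diagonal, and the entries $A_{ij}\sim\mathrm{Bern}(P_{z_iz_j})$, $i<j$, are independent. Here $P=P^\top$. Put $p=\max P_{k\ell}$ and $d=np$, and assume

$$n_k\ge \frac n{\beta K},\qquad P_{k\ell}\ge \frac p\omega,\qquad \sigma_{\min}(P)\ge\sigma p,\qquad np^2\le C_1. \tag{1}$$

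The loss $\operatorname{Mis}(\hat z,z)$ is the fraction of wrong labels, minimized over permutations of $[K]$. Given a triple $(B,\hat P,\hat z)$, the *score* of label $k$ at vertex $i$ is

$$\sum_{j\ne i}\big\{B_{ij}\log \hat P_{k\hat z_j}+(1-B_{ij})\log(1-\hat P_{k\hat z_j})\big\}.$$

The *oracle* maximizes the score for $(A,P,z)$, with ties going to the smallest label. Let $R$ be its error probability, averaged over the vertices.

The algorithm of [1, §3.2] is as follows. Let $D_i$ be the degrees and $\bar D$ their mean, and put

$$\tau=b_0\bar D,\qquad G_i=\max(D_i,\tau),\qquad G=\operatorname{diag}(G_i),\qquad W=\sqrt\tau\,G^{-1/2}.$$

Let $(U,\Lambda)$ be the $K$ eigenpairs of $WAW$ with largest absolute eigenvalues. The reconstruction and its degree correction are

$$\hat A=W^{-1}U\Lambda U^\top W^{-1},\qquad \hat A^{\rm c}_{ij}=\hat A_{ij}+\frac{D_i-\sum_{j'\ne i}\hat A_{ij'}}{n-1}\quad(j\ne i).$$

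An *update* of labels $\hat z$, with classes $\hat V_k$ of sizes $\hat n_k$, has two steps.

1. Put $\hat X_{ir}=\sum_{j\in\hat V_r\setminus\{i\}}\hat A^{\rm c}_{ij}$ and form the block averages $\sum_{i\in\hat V_k}\hat X_{ir}\big/\big(\hat n_k(\hat n_r-\mathbf 1_{k=r})\big)$. Symmetrize this matrix and clip its entries to $[c_0\bar D/n,\,1/2]$. The result is $\hat P$.
2. Give every vertex, simultaneously, a label maximizing the score for $(\hat A^{\rm c},\hat P,\hat z)$.

Undefined operations trigger a fixed fallback. Write $\hat z^{(\nu)}$ for the labels after $\nu$ updates.

**Theorem.** *Fix $K\ge2$, $\beta,\omega\ge1$, $\sigma,C_0,C_1>0$, $b_0>\omega$ and $0<c_0<1/\omega$. There are $C$ and $d_0$, depending only on these numbers, with the following property. If (1) holds and $d\ge d_0$, then for every initialization $\hat z^{(0)}$, which may depend on $A$ and on auxiliary randomness,*

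$$\mathbb E\,\sup_{\nu\ge1}\operatorname{Mis}(\hat z^{(\nu)},z)\le CR+\mathbb P\{\operatorname{Mis}(\hat z^{(0)},z)>C_0/d\}.$$

*The same holds if the updates use $\hat A$ in place of $\hat A^{\rm c}$.*

The first assertion is the main theorem of Zhou [1, Theorem 4.1]. The supremum covers every data-dependent number of updates, and $d$ may diverge arbitrarily slowly.

### Previous work

Refinements that read the raw edges attain the optimal error exponent [7], and even the optimal risk up to a constant [11]. For spectral methods, Abbe, Fan, Wang and Zhong [2] obtained sharp exponents at logarithmic degree, and Zhang [10] obtained them for sparse graphs. The constant-factor bound above is due to Zhou [1], whose proof is the only one I know. It occupies seven appendices and fifteen auxiliary statements. It also relies on the matrix concentration theorems of Le, Levina and Vershynin [9] and of Bandeira and van Handel [5].

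### What is new

The main contribution is the proof. The assertion about $\hat A$, the explicit ranges of $b_0$ and $c_0$, and Corollary 9 are by-products that [1] does not claim.

Let $Z$ be the $n\times K$ membership matrix, and put

$$M=ZPZ^\top,\qquad X=AZ,\qquad \Delta=(A-\hat A)Z .$$

The oracle sees the block counts $X_i$, the $i$th row of $X$. The algorithm essentially sees $X_i-\Delta_i$. We show that, outside a negligible event, $\Delta_i$ has bounded exponential moments *conditionally on $X_i$*. Markov's inequality then bounds the error probability by the overlap of two count distributions, which is $O(R)$.

| Step | In [1] | Here |
|---|---|---|
| Comparison with the oracle | Two exponential tilts, Berry–Esseen, and the exact order of $R$ (App. A, G) | Add one edge. The order of $R$ is never computed (Lemma 1). |
| Spectral gap | Sharp norm bounds from [5, 9], in two degree ranges, also for vertex-deleted graphs (App. B, F) | A crude bound, proved directly on one event (Lemmas 2, 3). |
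| Fitted labels and parameters | Five statements based on a population eigenbasis (App. E) | One proposition based on a rank-$K$ identity (Proposition 5). |
| Removing a vertex | Two eigenvector perturbation analyses with a recomputed threshold (App. C, D) | Subtract two linear systems with the same threshold (Lemma 6). |

Several ideas are borrowed. From [1] I keep the plan of eliminating the fitted quantities before conditioning, the weighted orthogonality in Lemma 4, and the truncation of coefficients in Proposition 8. Leaving one vertex out follows [2], and bounding a truncated $\ell_2$ norm follows [10]. Lemma 3 combines an $\ell_\infty\to\ell_2$ bound as in [9], sparsity of small sets as in [6], and Hayes's orientation argument [8]. The expression of a Bayes error as an overlap is classical and is used in [3, 11]. No result of these papers is assumed.

### Conventions and tools

The constants $c,C$ and those in $O(\cdot)$ depend only on the numbers fixed in the theorem. We always take $d$ sufficiently large, so $p\le C_1/d$ is small. For $x\in\mathbb R^K$, $|x|$ is the $\ell_1$ norm. We write $j\sim i$ if $A_{ij}=1$, and $m_{kr}=n_r-\mathbf 1_{k=r}$. We use four standard facts.

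* *Bernstein.* A sum $Y$ of independent centered variables bounded by $b$, with variance at most $v$, has $\mathbb P(|Y|\ge s)\le2\exp(-s^2/(2v+2bs/3))$.
* *Chernoff.* A sum $Y$ of independent Bernoulli variables with $\mathbb EY\le\mu$ has $\mathbb P(Y\ge s)\le(e\mu/s)^s$.
* *Weyl.* A symmetric perturbation moves each ordered eigenvalue by at most its operator norm.
* *Maclaurin.* For $\alpha_1,\dots,\alpha_m>0$, the mean of $\prod_{j\in I}\alpha_j$ over all $b$-element sets $I$ is at most $(m^{-1}\sum_j\alpha_j)^b$.

## 2. The oracle

For $i\in V_k$, the row $X_i$ has law $\pi_k=\bigotimes_r\mathrm{Bin}(m_{kr},P_{kr})$. The oracle score of $k$ minus that of $\ell\ne k$ is $T_{k\ell}(X_i)$, where

$$T_{k\ell}(x)=\sum_r(x_rw_r+m_{kr}\gamma_r),\qquad \gamma_r=\log\frac{1-P_{kr}}{1-P_{\ell r}},\qquad w_r=\log\frac{P_{kr}}{P_{\ell r}}-\gamma_r .$$

Hence $\pi_k\{T_{k\ell}<0\}\le\beta KR$. We have $|\gamma_r|\le2p$ and $|w_r|\le\log(2\omega)$. Since $\|P(e_k-e_\ell)\|_2\ge\sigma p$, some $r$ satisfies $|P_{kr}-P_{\ell r}|\ge cp$, and so $|w_r|\ge c$. The Bernoulli divergence obeys $\mathrm{KL}(a\|b)=\int_b^a\frac{a-s}{s(1-s)}\,ds\ge(a-b)^2/(2p)$ for $a,b\le p$. Therefore

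$$T_{k\ell}(\mathbb EX_i)=\sum_rm_{kr}\,\mathrm{KL}(P_{kr}\|P_{\ell r})\ge cd. \tag{2}$$

**Lemma 1.** *For $k\ne\ell$, $\ \sum_{|x|\le5d}\min\{\pi_k(x),\pi_\ell(x)\}\le CR$. In particular, $e^{-2d}\le CR$.*

*Proof.* The claim is symmetric in $k$ and $\ell$, so we may assume that $w_r\le-c$ for some $r$. The points with $T_{\ell k}(x)<0$ have total $\pi_\ell$-mass at most $\beta KR$.

Let $x$ be any other point with $|x|\le5d$. Since $T_{k\ell}+T_{\ell k}=\gamma_\ell-\gamma_k$, we have $T_{k\ell}(x+e_r)\le4p-c<0$. Moreover,

$$\frac{\pi_k(x)}{\pi_k(x+e_r)}=\frac{(x_r+1)(1-P_{kr})}{(m_{kr}-x_r)P_{kr}}\le C .$$

So these points have total $\pi_k$-mass at most $C\pi_k\{T_{k\ell}<0\}\le CR$. Finally, the term $x=0$ is at least $(1-p)^n\ge e^{-2d}$. ∎

We may therefore discard events of probability $O(e^{-2d})$.

## 3. Typical graphs

**Lemma 2.** *On an event $\Omega$ with $\mathbb P(\Omega^c)\le Ce^{-2d}$, the following hold.*

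*(a) $\sum_i((A-M)g)_i^2/(d+D_i)\le Cn\|g\|_\infty^2$ for all $g\in\mathbb R^n$.*

*(b) Every set of $m\le n/\sqrt d$ vertices spans at most $3m\sqrt d$ edges.*

*(c) The entries of $Z^\top(A-M)Z$ are $O(n)$.*

*Proof.* (a) By convexity it suffices to treat $g\in\{\pm1\}^n$. Write $((A-M)g)_i=Y_i^++Y_i^--M_{ii}g_i$, where $Y_i^+$ and $Y_i^-$ are the sums over $j>i$ and $j<i$. For each sign, the $n$ variables $Y_i^\pm$ are independent.

Put $\phi(s)=s^2/(d+s)$. Bernstein's inequality gives $\mathbb P\{\phi(|Y_i^\pm|)\ge s\}\le2e^{-s/2}$, so $\mathbb Ee^{\phi(|Y_i^\pm|)/4}\le3$. Hence $\sum_i\phi(|Y_i^\pm|)\le12n$ for both signs and all $g$, except with probability $2\cdot2^n3^ne^{-3n}\le2e^{-n}$. Since $|Y_i^\pm|\le d+D_i$, we have $(Y_i^\pm)^2/(d+D_i)\le2\phi(|Y_i^\pm|)$, and (a) follows.

(b) Put $x=n/(m\sqrt d)\ge1$. An $m$-set spans at most $m\sqrt d/(2x)$ edges in expectation. By Chernoff's inequality, some $m$-set violates (b) with probability at most

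$$(en/m)^m(2x)^{-3m\sqrt d}=\big[ex\sqrt d\,(2x)^{-3\sqrt d}\big]^m\le e^{-m\sqrt d}.$$

A violation requires $\binom m2>3m\sqrt d$, so $m>6\sqrt d$. The sum over these $m$ is at most $2e^{-6d}$.

(c) An entry of $Z^\top(A-\mathbb EA)Z$ has independent summands bounded by $2$ and variance at most $2nd$. By Bernstein's inequality, its modulus exceeds $Ln$ with probability at most $2e^{-L^2/(6p)}\le 2e^{-2d}$, where $L^2=12C_1$. The diagonal matrix $M-\mathbb EA$ contributes at most $d$. ∎

**For the rest of this section and in Section 4 we work on $\Omega$.** By (c), $d/\omega-C\le\bar D\le d+C$. Hence the clipping interval contains every $P_{k\ell}$, and

$$d\le\tau\le Cd,\qquad \sum_iG_i\le Cnd .$$

Let $\langle u,v\rangle_G=u^*Gv$, with norm $\|u\|_G\ge\sqrt d\,\|u\|_2$. Since $(M\mathbf 1)_i\le d\le\tau$, we have $0\le G_i-\tau\le|((A-M)\mathbf 1)_i|$. So (a) gives, for all $g\in\mathbb R^n$,

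$$\|G^{-1}(A-M)g\|_G\le C\sqrt n\,\|g\|_\infty,\qquad \|g-\tau G^{-1}g\|_G\le C\sqrt n\,\|g\|_\infty. \tag{3}$$

**Lemma 3.** *For all $x\in\mathbb R^n$, $\ |x^\top(A-M)x|\le Cd^{-1/4}\|x\|_G^2$. There is a constant $\rho>0$ such that $Q=G^{-1/2}AG^{-1/2}$ has $K$ eigenvalues of modulus at least $2\rho$, while the others have modulus at most $Cd^{-1/4}$.*

*Proof.* Scale so that $\|x\|_G^2=nd$. Then $\|x\|_2^2\le n$. Write $x=u+v$, where $v$ keeps the coordinates of modulus greater than $d^{1/4}$. There are at most $n/\sqrt d$ of these. We have

$$x^\top(A-M)x=(x+v)^\top(A-M)u-v^\top Mv+v^\top Av .$$

By (3), the first term has modulus at most $2\sqrt{nd}\cdot C\sqrt n\,d^{1/4}$. The second has modulus at most $p\|v\|_1^2\le n\sqrt d$.

By (b), every nonempty subset of the support of $v$ contains a vertex with at most $6\sqrt d$ neighbors in that subset. Remove such vertices one at a time, and direct each edge away from the endpoint removed first. All out-degrees are at most $6\sqrt d$, so Cauchy–Schwarz gives

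$$|v^\top Av|\le2\sum_{i\to j}|v_iv_j|\le2\big(6\sqrt d\,\|v\|_2^2\big)^{1/2}\Big(\sum_jD_jv_j^2\Big)^{1/2}\le Cnd^{3/4}.$$

This proves the first claim, which says that $\|Q-G^{-1/2}MG^{-1/2}\|\le Cd^{-1/4}$.

The nonzero eigenvalues of $G^{-1/2}MG^{-1/2}$ are those of $H^{1/2}PH^{1/2}$, where $H=Z^\top G^{-1}Z$ is diagonal. By Cauchy–Schwarz, $H_{kk}\ge n_k^2/\sum_iG_i\ge c/p$. So these $K$ eigenvalues have modulus at least $c\sigma$, and Weyl's inequality finishes the proof. ∎

The matrix $S=G^{-1}A$ is self-adjoint for $\langle\cdot,\cdot\rangle_G$ and is similar to $Q=WAW/\tau$. Its spectral projection for the small eigenvalues is $\Pi=G^{-1/2}(I-UU^\top)G^{1/2}$. Since $\hat A=G^{1/2}QUU^\top G^{1/2}$,

$$A-\hat A=A\Pi=GS\Pi. \tag{4}$$

**Lemma 4.** *For any columns $f,f'$ of $Z$, we have $\|\Pi f\|_G^2\le Cn$ and $|f'^\top\Pi f|\le C/p$. Moreover, $\sum_i|\Delta_i|^2/G_i\le Cn$, and the entries of $Z^\top\Delta$ are $O(n)$.*

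*Proof.* Let $\delta$ be the maximum of $\|\Pi f\|_G$ over all $f=Zf_0$ with $\|f_0\|_\infty\le1$. For such $f$, the vector $g=\tau Z(Z^\top Z)^{-1}P^{-1}f_0$ is constant on communities, with $\|g\|_\infty\le C$ and $Mg=\tau f$. Thus

$$f-Sg=(f-\tau G^{-1}f)-G^{-1}(A-M)g,$$

which has $G$-norm at most $C\sqrt n$ by (3). Also $\|\Pi Sg\|_G\le Cd^{-1/4}\|\Pi g\|_G\le Cd^{-1/4}\delta$. So $\delta\le C\sqrt n+Cd^{-1/4}\delta$, which gives $\delta\le C\sqrt n$.

By (3), it follows that $\|\Pi(\tau G^{-1}f')\|_G\le C\sqrt n$ as well. Hence

$$\tau f'^\top\Pi f=\langle\Pi(\tau G^{-1}f'),\Pi f\rangle_G=O(n).$$

By (4), the columns of $\Delta$ are the vectors $GS\Pi f$. The last two claims follow from $\|S\Pi f\|_G^2\le Cn$ and $f'^\top GS\Pi f=\langle\Pi f',S\Pi f\rangle_G$. ∎

## 4. Eliminating the fitted quantities

Put $h_i=|X_i-(MZ)_i|+|\Delta_i|$, $\ a_i=1+h_i/d$, and $\lambda=2K(1+\log(2\omega))$.

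**Proposition 5.** *On $\Omega$, suppose that $\hat z^{(0)}$ differs from $z$ at no more than $C_0/p$ vertices. If $i\in V_k$ and $\hat z_i^{(\nu)}=\ell\ne k$ for some $\nu\ge1$, then*

$$T_{k\ell}(X_i)\le\lambda|\Delta_i|+Ca_i^2 .$$

*This holds however ties are broken.*

*Proof.* **Step 1: the entries of $\hat A$.** By (3) and Lemma 4, $\sum_ih_i^2/G_i\le Cn$. Also $D_i\le d+h_i$, so $G_i\le Cd+h_i$. Consequently, for each fixed $\eta>0$,

$$\sum_{i:\,h_i>\eta d}h_i\le C_\eta n. \tag{5}$$

Taking $\eta=1$ gives $\sum_{i\in E}a_i\le2|E|+C/p$ for every vertex set $E$. Since $G_i\le Cn$, we also have $\sum_ih_i^2\le Cn^2$, and so $p\sum_ia_i^2\le Cn$.

By Lemmas 2(c) and 4, $\Gamma=Z^\top\hat AZ$ has entries $n_kn_rP_{kr}+O(n)$. Thus $\sigma_{\min}(\Gamma)\ge cnd$. Substituting $\hat A=F\Lambda F^\top$, with $F=W^{-1}U$, verifies the classical Nyström identity

$$\hat A=(\hat AZ)\,\Gamma^{-1}(\hat AZ)^\top .$$

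Since $|(\hat AZ)_i|=|X_i-\Delta_i|\le da_i$, it yields

$$|\hat A_{ij}|\le Cp\,a_ia_j,\qquad \sum_i|\hat A_{ii}|\le Cn. \tag{6}$$

**Step 2: one update.** Let $\hat z$ have membership matrix $\hat Z$ and error set $E$, with $|E|\le\kappa/p$. In this step $\kappa$ is fixed and $d$ is large in terms of $\kappa$. We have $\sum_{i\in E}a_i=O_\kappa(1/p)$ and $\hat n_r=n_r+O_\kappa(1/p)$, so no fallback occurs. By definition,

$$\hat X_{ir}=(\hat A\hat Z)_{ir}-\hat A_{ii}\hat Z_{ir}+\theta_{ir}\Big(\hat A_{ii}+\sum_s\Delta_{is}\Big), \tag{7}$$

where $\theta_{ir}=(\hat n_r-\hat Z_{ir})/(n-1)$. Without the degree correction, (7) holds with $\theta_{ir}=0$. In both cases $\theta_{ir}\in[0,1]$, and it depends on $i$ only through $\hat z_i$.

By (6), $\sum_{j\in E}|\hat A_{ij}|=O_\kappa(a_i)$. Hence

$$|\hat X_{ir}-X_{ir}|\le2|\Delta_i|+O_\kappa(a_i^2), \tag{8}$$

and, since $\sum_ia_i\le Cn$, also $\hat Z^\top\hat A\hat Z=\Gamma+O_\kappa(n)$ entrywise. Moreover, $\hat Z^\top\Delta=Z^\top\Delta+O(d\sum_{i\in E}a_i)=O_\kappa(n)$.

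Summing (7) over $i\in\hat V_k$ therefore gives $n_kn_rP_{kr}+O_\kappa(n)$. So the block averages equal $P_{kr}(1+O_\kappa(1/d))$. Symmetrizing and clipping preserve this estimate.

The fitted versions of $w_r$ and $\gamma_r$ thus satisfy $\hat w_r=w_r+O_\kappa(1/d)$ and $\hat\gamma_r=\gamma_r+O_\kappa(1/n)$. If the update gives $i\in V_k$ the label $\ell\ne k$, then

$$\sum_r\big(\hat X_{ir}\hat w_r+(\hat n_r-\hat Z_{ir})\hat\gamma_r\big)\le0 .$$

Here $(\hat n_r-\hat Z_{ir})\hat\gamma_r=m_{kr}\gamma_r+O_\kappa(1)$. Using (8) and $|X_i|\le da_i$, we obtain

$$T_{k\ell}(X_i)\le\lambda|\Delta_i|+C_\kappa a_i^2. \tag{9}$$

**Step 3: iteration.** By (2), $T_{k\ell}(X_i)-\lambda|\Delta_i|\ge cd-Ch_i$, where $c$ and $C$ do not depend on $\kappa$. Put $\eta=c/(2C)$. If $h_i\le\eta d$, then (9) would give $cd/2\le C_\kappa(1+\eta)^2$, which is false for large $d$.

So every vertex mislabeled after the update has $h_i>\eta d$. By (5), there are at most $\kappa_0/p$ such vertices, with $\kappa_0$ independent of $\kappa$. Take $\kappa=\max(C_0,\kappa_0)$. By induction, Step 2 applies to every update, and (9) is the claim. ∎

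## 5. The residual given the block counts

Let $\mathcal F_i$ be generated by $X_i$ and the edges not incident to $i$. It determines $D_i$, the total number of edges, and hence $\tau$ and $G_i$. Given $\mathcal F_i$, the neighbors of $i\in V_k$ form independent uniformly random subsets of the sets $V_r\setminus\{i\}$, of sizes $X_{ir}$. Maclaurin's inequality and $s\le e^{s-1}$ give, for every real $\mathcal F_i$-measurable vector $g$,

$$\mathbb E\Big[\exp\sum_{j\sim i}g_j\,\Big|\,\mathcal F_i\Big]\le\exp\Big(\sum_r\frac{X_{ir}}{m_{kr}}\sum_{j\in V_r\setminus\{i\}}(e^{g_j}-1)\Big). \tag{10}$$

Fix a column $f$ of $Z$. By (4), the corresponding entry of $\Delta_i$ is $\sum_{j\sim i}(\Pi f)_j$. To use (10), we need a bounded $\mathcal F_i$-measurable approximation to $\Pi f$.

Let $\operatorname{av}$ denote the average over the complex circle $|\zeta|=1/\rho$. On $\Omega$, define $y=y(\zeta)=(I-\zeta S)^{-1}f$, that is,

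$$(G-\zeta A)\,y=Gf. \tag{11}$$

By Lemma 3, $|1-\zeta\mu|\ge1/2$ for every eigenvalue $\mu$ of $S$. The average of $(1-\zeta\mu)^{-1}$ is $1$ if $|\mu|<\rho$, and $0$ if $|\mu|>\rho$. Hence

$$\Pi f=\operatorname{av}y,\qquad \|y\|_G^2\le4\|f\|_G^2\le Cnd,\qquad \|y\|_2^2\le Cn. \tag{12}$$

For a vertex $i$, put $J=[n]\setminus\{i\}$ and $A'=A_{JJ}$. Let $G'$ be diagonal with entries $\max((A'\mathbf 1)_j,\tau)$, using the *same* $\tau$. Define $y'=y'(\zeta)$ by

$$(G'-\zeta A')\,y'=G'f_J .$$

If this system is singular for some $\zeta$ on the circle, set $y'\equiv0$. Then $y'$ is $\mathcal F_i$-measurable.

**Lemma 6.** *On $\Omega$, for every $i$ and $\zeta$,*

$$\|y_J-y'\|_2^2\le\frac C{d^2}\sum_{j\sim i}\big(1+|y_i|^2+|y_j|^2\big),\qquad \|y'\|_1\le Cn .$$

*Proof.* We have $\sigma_{\min}(I-\zeta Q)\ge1/2$, and row $i$ of $Q$ has squared norm at most $D_i/(G_i\tau)\le1/d$. Testing on vectors supported on $J$ gives $\sigma_{\min}(I-\zeta Q_{JJ})\ge1/3$. Thus $\sigma_{\min}(G_{JJ}-\zeta A')\ge d/3$. The diagonal matrix $\Theta=G_{JJ}-G'$ satisfies $0\le\Theta_{jj}\le A_{ij}$, so $\sigma_{\min}(G'-\zeta A')\ge d/4$.

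Subtracting the system for $y'$ from the rows $J$ of (11) gives

$$(G'-\zeta A')(y_J-y')=\zeta y_iA_{Ji}+\Theta(f_J-y_J).$$

The right side is supported on the neighbors of $i$, and the first bound follows. By (12), that bound is at most $Cn$. Hence $\|y'\|_1\le\sqrt n\,\|y'\|_2\le Cn$. ∎

The next lemma shows that large coordinates of $y$ are exponentially rare.

**Lemma 7.** *There is a constant $t$ such that the vector $u=u(\zeta)$ with entries $u_j=(|y_j|-t)_+$ satisfies $\mathbb E\big[\mathbf 1_\Omega\|u\|_G^2\big]\le Cne^{-2d}$ for every $\zeta$.*

*Proof.* Let $t\ge4$. In this proof the constants $C$ do not depend on $t$. Using the vector $y'$ that belongs to $i$, put

$$Y_i=\sum_{j\sim i}\min(|y'_j|,t),\qquad \mathcal I=\{i:Y_i>\rho tG_i/2\}.$$

We first bound $u$ in terms of $\mathcal I$ on $\Omega$. Put $q_i^2=\sum_{j\sim i}u_j^2$, so that $\sum_iq_i^2\le\|u\|_G^2$. Row $i$ of (11) and the inequality $|y_j|\le u_j+\min(|y_j'|,t)+|y_j-y_j'|$ give

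$$\rho G_i(|y_i|-1)\le\sum_{j\sim i}|y_j|\le(Au)_i+Y_i+\sqrt{D_i}\,\|y_J-y'\|_2 .$$

Suppose $u_i>0$. Then $|y_i|=t+u_i\ge4$ and $|y_j|\le|y_i|+u_j$. By Lemma 6, the last term is at most $(C/d)(G_i|y_i|+\sqrt{G_i}\,q_i)$. Therefore

$$\frac\rho2G_i(t+u_i)\le Y_i+(Au)_i+\frac Cd\sqrt{G_i}\,q_i .$$

Since $Y_i\le tG_i$, we have $Y_i-\rho tG_i/2\le tG_i\mathbf 1_{i\in\mathcal I}$. Multiply by $u_i$, sum over $i$, and use Cauchy–Schwarz:

$$\frac\rho2\|u\|_G^2\le t\,\|\mathbf 1_{\mathcal I}\|_G\|u\|_G+u^\top Au+\frac Cd\|u\|_G^2 .$$

By (12), $u$ has at most $Cn/t^2$ nonzero entries, so $u^\top Mu\le p\|u\|_1^2\le Ct^{-2}\|u\|_G^2$. Lemma 3 then gives $u^\top Au\le C(t^{-2}+d^{-1/4})\|u\|_G^2$. For large $t$ and $d$ we conclude that

$$\|u\|_G^2\le(4t/\rho)^2\sum_{i\in\mathcal I}G_i\qquad\text{on }\Omega. \tag{13}$$

Now apply (10) with $g_j=(8/\rho)\min(|y'_j|/t,1)$. By convexity, $0\le e^{g_j}-1\le e^{8/\rho}|y_j'|/t$. The event $\{\tau\ge d,\ \|y'\|_1\le Cn\}$ belongs to $\mathcal F_i$ and contains $\Omega$. On it, the right side of (10) is at most $e^{CD_i/t}\le e^{G_i}$ for large $t$. Since $i\in\mathcal I$ means $\sum_{j\sim i}g_j>4G_i$, on this event

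$$G_i\,\mathbb P(i\in\mathcal I\mid\mathcal F_i)\le G_ie^{-3G_i}\le e^{-2d}.$$

Fix $t$ and take expectations in (13). ∎

**Proposition 8.** *There are events $\mathcal R_i\subseteq\Omega$ with $\sum_i\mathbb P(\mathcal R_i^c)\le Cne^{-2d}$, such that $D_i\le5d$ and $a_i\le C$ on $\mathcal R_i$, and*

$$\mathbb E\big[\mathbf 1_{\mathcal R_i}e^{\lambda|\Delta_i|}\,\big|\,X_i\big]\le C .$$

*Proof.* On $\Omega$, call $j$ *heavy* if $\operatorname{av}u_j^2>1$ for at least one of the $K$ columns $f$. Let $\mathcal R_i$ be the event that $\Omega$ holds, $D_i\le5d$, and neither $i$ nor any neighbor of $i$ is heavy.

A heavy vertex $j$ rules out at most $1+D_j\le2G_j$ vertices. So heavy vertices rule out at most $2\sum_f\operatorname{av}\|u\|_G^2$ vertices in total. Lemmas 2 and 7, together with $\mathbb P(D_i>5d)\le(e/5)^{5d}\le e^{-2d}$, give the bound on $\sum_i\mathbb P(\mathcal R_i^c)$.

Let $f$ be the $s$th column of $Z$. Put $\varepsilon=\Pi f=\operatorname{av}y$ and $\varepsilon'=\operatorname{av}y'$. The vector $\varepsilon'$ is real, by conjugation symmetry. On $\mathcal R_i$ we have $\operatorname{av}|y_j|^2\le(t+1)^2$ for $j=i$ and for all $j\sim i$. With Lemma 6, this gives

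$$|\varepsilon_j|\le t+1\quad(j=i\text{ or }j\sim i),\qquad \|\varepsilon_J-\varepsilon'\|_2\le C/\sqrt d. \tag{14}$$

In particular $\Delta_{is}=\sum_{j\sim i}\varepsilon_j=O(d)$, so $a_i\le C$.

Define the bounded $\mathcal F_i$-measurable vector $g_j=\varepsilon'_j\mathbf 1\{|\varepsilon_j'|\le t+2\}$. On $\mathcal R_i$, (14) shows that $g_j=\varepsilon'_j$ for all $j\sim i$. Hence

$$\Big|\Delta_{is}-\sum_{j\sim i}g_j\Big|\le\sqrt{D_i}\,\|\varepsilon_J-\varepsilon'\|_2\le C. \tag{15}$$

By Lemma 4, $\|\varepsilon\|_2^2$ and the sums of $\varepsilon$ over communities are $O(1/p)$. By (14), $\|\varepsilon'\|_2^2\le C/p$ and

$$\|g-\varepsilon_J\|_1\le\|\varepsilon'\|_2^2+\sqrt n\,\|\varepsilon'-\varepsilon_J\|_2\le C/p .$$

Thus $\mathcal R_i$ is contained in the $\mathcal F_i$-measurable event on which

$$D_i\le5d,\qquad \|g\|_2^2\le C/p,\qquad \Big|\sum_{j\in V_r\setminus\{i\}}g_j\Big|\le C/p\quad\text{for all }r .$$

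On this event, apply (10) to $\pm K\lambda g$. We have $X_{ir}/m_{kr}\le Cp$ and $e^{\pm K\lambda g_j}-1\le\pm K\lambda g_j+Cg_j^2$, so the right side of (10) is at most $C$. By (15),

$$\mathbb E\big[\mathbf 1_{\mathcal R_i}e^{\pm K\lambda\Delta_{is}}\,\big|\,\mathcal F_i\big]\le C .$$

Finally, $e^{\lambda|\Delta_i|}\le\sum_s\sum_\pm e^{\pm K\lambda\Delta_{is}}$, and $X_i$ is $\mathcal F_i$-measurable. ∎

## 6. Proof of the theorem

When $\operatorname{Mis}(\hat z^{(0)},z)\le C_0/d$, rename the initial labels so that at most $C_0/p$ of them are wrong. The updates commute with this renaming except for the tie rule, which Proposition 5 leaves arbitrary. Since $\mathcal R_i\subseteq\Omega$ and $a_i\le C$ on $\mathcal R_i$, that proposition gives, for every outcome,

$$\sup_{\nu\ge1}\operatorname{Mis}(\hat z^{(\nu)},z)\le\mathbf 1\{\operatorname{Mis}(\hat z^{(0)},z)>C_0/d\}+\frac1n\sum_i\Big(\mathbf 1_{\mathcal R_i^c}+\sum_{\ell\ne z_i}\mathbf 1_{\mathcal B_{i\ell}}\Big),$$

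where $\mathcal B_{i\ell}=\mathcal R_i\cap\{T_{z_i\ell}(X_i)\le\lambda|\Delta_i|+C\}$. These events do not involve the initialization. By Proposition 8 and Lemma 1, $\frac1n\sum_i\mathbb P(\mathcal R_i^c)\le CR$.

Let $i\in V_k$. Markov's inequality and Proposition 8 give

$$\mathbb P(\mathcal B_{i\ell}\mid X_i=x)\le\min\{1,\,Ce^{-T_{k\ell}(x)}\},$$

and this probability vanishes unless $|x|\le5d$. For such $x$, the binomial formula gives

$$\pi_k(x)e^{-T_{k\ell}(x)}=\pi_\ell(x)\,\frac{(1-x_k/n_k)(1-P_{\ell\ell})}{(1-x_\ell/n_\ell)(1-P_{\ell k})}\le2\pi_\ell(x).$$

By Lemma 1,

$$\mathbb P(\mathcal B_{i\ell})\le C\sum_{|x|\le5d}\min\{\pi_k(x),\pi_\ell(x)\}\le CR .$$

This proves the theorem. The degree correction entered only through (7), where both versions were treated. ∎

## 7. Two consequences

The spectrum-only procedure of [1, §3.1] takes $W=I$, makes no degree correction, and clips to $[n^{-2},1/2]$. No guarantee for it is claimed in [1].

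**Corollary 9.** *If also $d\ge\alpha\log n$ for a fixed $\alpha>0$, then the bound of the theorem holds for the spectrum-only procedure, with constants that may depend on $\alpha$.*

*Proof.* Choose $L=L(\alpha)\ge1$ with $n(e/L)^{Ld}\le e^{-2d}$, and take $b_0=2\omega L$. Outside an event of probability $O(e^{-2d})$, we have $\max_iD_i\le Ld\le\tau$, so $W=I$. The only property of the clipping interval used above is that it contains every $P_{k\ell}$. ∎

We also recover the end-to-end result [1, Corollary 4.2], by the same clustering argument as in [1].

**Corollary 10.** *Let $\hat z^{(0)}$ be the lowest-cost result of at least $3\omega\bar D$ independent runs of $k$-means++ on the normalized rows $x_i$ of $U$, with optional Lloyd steps. Zero rows receive a fixed unit vector. Then $\mathbb E\sup_{\nu\ge1}\operatorname{Mis}(\hat z^{(\nu)},z)\le CR$.*

*Proof.* Work on $\Omega$. The matrix $F=G^{1/2}Z(Z^\top GZ)^{-1/2}$ has orthonormal columns, and its $i$th row is $e_{z_i}$ times a scalar that is at least $c/\sqrt n$. Let $O$ be the orthogonal polar factor of $F^\top U$. By Lemma 4,

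$$\|U-FO\|_{\rm F}^2\le2\|(I-UU^\top)F\|_{\rm F}^2\le C/d .$$

Normalizing the rows gives $\sum_i\|x_i-O_{z_i}\|_2^2\le C/p$.

The expected cost of one run is at most $8(\log K+2)$ times the optimal cost [4]. So each run has cost at most $C/p$ with probability at least $1/2$. In such a run, all but $C/p$ vertices $i$ have their center within $1/2$ of $O_{z_i}$. Every community contains such a vertex, and the rows of $O$ are $\sqrt2$ apart. Hence the centers correspond bijectively to the communities, and the misclassification is at most $C/d$.

All runs fail with probability at most $2^{-3\omega\bar D}\le Ce^{-2d}$. Apply the theorem and Lemma 1. ∎
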